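\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}
\def\ZZ{{\mathbb{Z}}}
\def\CC{{\mathbb{C}}}
\def\cO{{\mathcal{O}}}
\def\fb{{\mathfrak{b}}}
\def\oM{{\overline{M}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Diff}{Diff}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\newtheorem{conj}[them]{Conjecture}
\newtheorem{prob}[them]{Problem}
\theoremstyle{definition}
\newtheorem{setting}[them]{Setting}
\newtheorem{rem}[them]{Remark}

\begin{document}

\title{Small contractions of maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the general nontrivial fiber of a small contraction of maximal length on a smooth variety is a projective space with the normal bundle of a standard flip, provided that the codimension of the exceptional locus is at most three or at most the length. In the remaining cases, the same conclusion follows from Shokurov's conjectural upper bound for minimal log discrepancies.
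\end{abstract}

\maketitle

\section{Introduction}

Small contractions are the least understood steps of the minimal model program, even when the variety to be contracted is smooth. The basic result about them is due to Y.~Kawamata \cite{Ka89}: on a smooth $4$-fold, the exceptional locus is a disjoint union of planes with normal bundle $\cO(-1)^{\oplus 2}$.

There is a natural class of contractions for which one expects such a description in every dimension. Let $f:X\to Y$ be a small contraction of a smooth variety, and let $\ell$ be its \emph{length}, the smallest anticanonical degree of a contracted rational curve. Fix an irreducible component $Z$ of the image of the exceptional locus. Let $F$ be the reduced fiber over a general point of $Z$, and put
\[
k:=\dim F,\qquad r:=\dim X-\dim Z-k .
\]
Thus $r\ge 2$ is the codimension of the exceptional locus near $F$. The inequality of P.~Ionescu and J.~A.~Wi\'sniewski \cite{Io,Wi} reads $\ell\le k+1-r$. We say that $f$ has \emph{maximal length along $Z$} if equality holds. This is automatic when $\dim X=4$.

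\begin{prob}[cf.\ \cite{HN}]\label{P}
Suppose that $f$ has maximal length along $Z$. Is it true that
\begin{equation}\label{std}
F\cong\PP^k\quad\text{and}\quad N_{F/X}\cong\cO(-1)^{\oplus r}\oplus\cO^{\oplus\dim Z}\,?
\end{equation}
\end{prob}

The divisorial analogue was proved by M.~Andreatta and G.~Occhetta \cite{AO}, and contractions of fiber type were treated by A.~H\"oring and C.~Novelli \cite{HN}. Both works rest on the characterization of projective space in \cite{CMSB}. For small contractions, that characterization identifies only the normalization of $F$. H\"oring and Novelli point out that the normality of $F$ calls for different techniques. Beyond dimension four, Andreatta, E.~Ballico and Wi\'sniewski \cite{ABW} settled contractions supported by $K_X+(\dim X-3)L$ for an ample line bundle $L$; these have $r=2$. A similar normality problem for symplectic resolutions was solved in \cite{WW} and \cite{LL}.

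Write $X^+\to Y$ for the flip of $f$, and $F^+$ for its fiber over the same point of $Z$.

\begin{them}[=Theorem~\ref{MT2}]\label{MT}
Let $f:X\to Y$ be a small contraction of a smooth variety, of maximal length along $Z$. Then \eqref{std} holds in each of the following cases:
\begin{enumerate}
\item $r\le 3$;
\item $r\le\ell$;
\item $X^+$ has only local complete intersection or quotient singularities;
\item $\dim F^+<\dim F$.
\end{enumerate}
In particular, Problem~\ref{P} has an affirmative answer when $\dim X\le 7$.
\end{them}

No assumption is made on the singularities of $F$, on its irreducibility, or on the divisibility of $K_X$. We do not settle Problem~\ref{P} unconditionally when $r>\max\{3,\ell\}$. In that range we show that a counterexample would also disprove V.~V.~Shokurov's conjecture that the minimal log discrepancy is at most the dimension (Theorem~\ref{cond}).

Here is the plan of the proof. After slicing, $Z$ is a point. Stable maps of degree two show that distinct components of $F$ have zero intersection product (Proposition~\ref{orth}). The decomposition theorem then forces either $\dim F^+<r$ or $\dim F^+\ge k$ (Proposition~\ref{dich}). In the first case, $r$ pluricanonical divisors cut out $F$ as a set. Their multiplicity along $F$ is bounded because the class of each component is integral, and this bounds a log canonical threshold from below. The exceptional divisor of their normalized blow-up has two fibrations, over $F$ and over $\PP^{r-1}$. Comparing the two, we find that its normalization is $\PP^k\times\PP^{r-1}$ with zero different, and inversion of adjunction gives \eqref{std}. In the second case, $X^+$ has a singularity whose log discrepancies are all too large.

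Section~2 collects the results that we quote. Section~3 studies contractions with a single nontrivial fiber. Theorem~\ref{MT} is proved in Section~4, and the last section concerns the range $r>\max\{3,\ell\}$.

All varieties are quasi-projective over $\CC$, and cohomology has rational coefficients unless stated otherwise. A \emph{small contraction} is a projective birational morphism $f:X\to Y$ onto a normal variety such that $-K_X$ is $f$-ample and the exceptional locus is nonempty of codimension at least two. We do not require it to be elementary. Its flip $X^+={\rm Proj}_Y\bigoplus_{m\geq 0} f_*\cO(mK_X)$ exists by \cite{BCHM}. The normalization of $W$ is $W^\nu$, and $h$ is the hyperplane class of $\PP^k$. We write $A_W(v)$ for the log discrepancy of a prime divisor $v$ over $W$, and $\mld_\eta(W)$ for the infimum of $A_W(v)$ over all $v$ whose center has generic point $\eta$.

\section{Known results on rational curves and singularities}

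\begin{pro}\label{def}
Let $X$ be smooth and $u:\PP^1\to X$ a morphism. Put $d=\dim X-\deg u^*K_X$. Every component of $\Hom(\PP^1,X)$ through $[u]$ has dimension at least $d$. The analytic germ at $[u]$ cannot be disconnected by removing an analytic subset of dimension less than $d-1$.
\end{pro}

\begin{proof}
The germ is cut out by $h^1(u^*T_X)$ equations in a manifold of dimension $h^0(u^*T_X)$ \cite[I.2.16]{Ko}. Apply Grothendieck's connectedness theorem \cite[3.1.13]{FOV}. This use of the connectedness theorem is due to Wierzba and Wi\'sniewski \cite[Section~2.1]{WW}.
\end{proof}

A family of rational curves is \emph{unsplit} if all of its limit cycles are irreducible and reduced. By bend-and-break, a family of rational curves of minimal degree among those covering a projective variety $W$ has dimension at most $2\dim W-2$. The same bound holds for an unsplit family covering $W$ \cite[IV.2]{Ko}.

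\begin{them}[{\cite{CMSB}, see also \cite{HN}}]\label{cmsb}
Let $W$ be a normal projective variety of dimension $k$. If an irreducible component of the space of rational curves on $W$ is unsplit and has dimension $2k-2$, then $W\cong\PP^k$.
\end{them}

\begin{them}[{\cite{JLR}}]\label{bb}
Let $W$ be a projective variety, $H$ an ample $\QQ$-Cartier divisor, and $C$ an irreducible curve in the smooth locus of $W$ with $K_W\cdot C<0$. Then $W$ contains a rational curve $R$ such that
\[
H\cdot R\le(\dim W+1)\,\frac{H\cdot C}{-K_W\cdot C}.
\]
\end{them}

\begin{them}[{\cite{dFEM}}]\label{dfem}
Let $(R,\mathfrak m)$ be a regular local ring of dimension $r$, essentially of finite type over $\CC$. Let $\fb$ be an $\mathfrak m$-primary ideal with Samuel multiplicity $e(\fb)$. Then $\lct(\fb)^r\,e(\fb)\ge r^r$. Equality holds if and only if the integral closure of $\fb$ is a power of $\mathfrak m$.
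\end{them}

\begin{them}[{\cite[Theorem~17.6]{FA}, \cite[Proposition~5.51]{KM}}]\label{inv}
Let $E$ be a reduced divisor on a normal variety $\Gamma$ such that $K_\Gamma+E$ is $\QQ$-Cartier. Write $(K_\Gamma+E)|_{E^\nu}=K_{E^\nu}+\Diff$, where $\Diff\ge0$ is the different. If $(E^\nu,\Diff)$ is klt, then $(\Gamma,E)$ is plt near $E$, and $E$ is normal.
\end{them}

\begin{pro}\label{dec}
Let $g:W\to Y$ be a projective birational morphism of $n$-dimensional varieties which is an isomorphism over $Y\setminus\{0\}$, and let $\eta$ be a $g$-ample class. Replace $Y$ by a small conical neighborhood of $0$. Put $B=g^{-1}(0)$ and
\[
V^m=\ker\bigl(IH^m(W)\to IH^m(W\setminus B)\bigr).
\]
Then the following hold for $m\le n$.
\begin{enumerate}
\item The map $IH^m_B(W)\to IH^m(W)$ is injective.
\item The map $\eta^{n-m}:V^m\to V^{2n-m}$ is bijective.
\end{enumerate}
\end{pro}

\begin{proof}
By the decomposition theorem \cite{BBD}, $Rg_*IC_W$ is the sum of $IC_Y$ and a complex supported at $0$. We have $IH^m_{\{0\}}(Y)=0$ for $m\le n$ and $IH^m(Y)=0$ for $m\ge n$. This gives (i), and identifies $V^\bullet$ with the cohomology of the second summand. Now (ii) is the relative hard Lefschetz theorem.
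\end{proof}

\begin{conj}[{Shokurov \cite{Sh}}]\label{Sh}
Let $W$ be a normal $\QQ$-Gorenstein variety and $\eta\in W$ a point of codimension $s$. Then $\mld_\eta(W)\le s$.
\end{conj}

\begin{pro}\label{known}
Conjecture~\ref{Sh} holds if $s\le3$, or if $W$ has local complete intersection or quotient singularities near $\eta$.
\end{pro}

\begin{proof}
General hyperplane sections reduce us to a closed point. For $s\le 3$ see \cite{Am}, and for local complete intersections see \cite{EM}. For a quotient $\CC^s/G$ by a finite group without reflections, blowing up the origin of $\CC^s$ induces a divisor of log discrepancy at most $s$.
\end{proof}

\section{Isolated contractions of maximal length}

\begin{setting}\label{set}
Let $2\le r\le k$, and put $n=k+r$ and $\ell=k+1-r$. Let $f:X\to Y$ be a small contraction of a smooth $n$-fold onto an affine variety, which is an isomorphism over $Y\setminus\{0\}$. Assume that $F=f^{-1}(0)_{\rm red}$ has dimension $k$, and that
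\[
H:=-K_X/\ell
\]
has degree at least $1$ on every rational curve in $F$. Denote the irreducible components of $F$ by $F_i$, and their normalization maps by $\nu_i:F_i^\nu\to X$. Let $F^+$ be the fiber of $X^+\to Y$ over $0$.
\end{setting}

We work in Setting~\ref{set} up to and including Proposition~\ref{dich}. Let $\oM_m(d)$ be the moduli stack of $m$-pointed stable maps of genus zero to $X$ of $H$-degree $d>0$. All these maps have image in $F$. Hence $\oM_m(d)$ is proper, and it is open and closed in the stack of stable maps to a smooth compactification of $X$. It carries a virtual class of dimension $n-3+m+d\ell$ \cite{Be}. A point of $M:=\oM_0(1)$ is a map from $\PP^1$ which is birational onto its image.

\begin{lem}\label{lines}
The following holds.
\begin{enumerate}
\item For every $i$ we have $F_i^\nu\cong\PP^k$ and $\nu_i^*H\equiv h$.
\item Let $G_i$ be the Grassmannian of lines in $F_i^\nu$. The natural morphism $\coprod_iG_i\to M$ is a homeomorphism.
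\end{enumerate}
\end{lem}

\begin{proof}
(i) Each $F_i$ is uniruled \cite{Ka91}. Take a covering family of rational curves on $F_i$ of minimal $H$-degree $d\ge1$. A component of $\Hom(\PP^1,X)$ containing this family sweeps out an irreducible subset of $F$, which is therefore dense in $F_i$. Proposition~\ref{def} and bend-and-break give
\[
2k-2=n+\ell-3\le n+d\ell-3\le 2\dim F_i-2\le 2k-2 .
\]
So $d=1$ and $\dim F_i=k$. Lifting to $F_i^\nu$, we obtain a component of dimension $2k-2$ of the space of rational curves. It is unsplit because no rational curve has $H$-degree less than $1$. Theorem~\ref{cmsb} gives $F_i^\nu\cong\PP^k$. Our curves have minimal degree, so they are lines.

(ii) Every component of $M$ is unsplit of dimension at least $2k-2$. It therefore covers some $F_i$ and is the image of $G_i$. Thus $\coprod G_i\to M$ is finite and surjective.

Let $G'\subset\coprod G_i$ consist of the lines mapped into the non-normal locus of $F$. These lines lie in proper closed subsets of the $F_i^\nu$, so $\dim G'\le 2k-4$. A point of $M$ outside the image of $G'$ has only one preimage. Suppose that some point has several. The germ of $M$ at that point then has several branches of dimension $2k-2$, meeting pairwise in dimension at most $2k-4$. But $M$ is the quotient of an open part of $\Hom(\PP^1,X)$ by a free action of $PGL_2$. By Proposition~\ref{def}, its germs cannot be disconnected by subsets of dimension less than $2k-3$. This contradiction proves (ii).
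\end{proof}

We say that a point of $M$ has \emph{type $i$} if it lies in the image of $G_i$. Since $M$ has the expected dimension, the virtual class of $\oM_m(1)$ is its fundamental cycle. The component of type $i$ occurs in this cycle with a multiplicity $m_i>0$ independent of $m$.

\begin{pro}\label{orth}
If $i\ne j$, then $\nu_j^*[F_i]=0$ in $H^{2r}(\PP^k)$.
\end{pro}

\begin{proof}
Choose a point $x\in F_i$ at which $F$ is smooth. Choose a smooth locally closed subvariety $T\subset X$ of dimension $r$ which meets $F$ only at $x$, and does so transversally. Let $\oM_T\subset\oM_1(2)$ be the preimage of $T$ under evaluation. Let $N\subset\oM_T$ be the set of maps with domain $C_1\cup C_2$, where $C_1$ carries the marking and has type $i$, and $C_2$ has type $j$.

Let $P$ be the blow-up of $F_i^\nu$ at $x$, viewed as the space of pointed lines through $x$. Let $U\to F_j^\nu$ be the space of pointed lines in $F_j^\nu$; it is a $\PP^{k-1}$-bundle. Since $x\notin F_j$, Lemma~\ref{lines}~(ii) shows that $N$ is homeomorphic to $P\times_XU$. In particular, $N$ is compact.

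We claim that $N$ is also open in $\oM_T$. Near $N$, the domain curves have at most one node, and those with a node belong to $N$ because types are locally constant. A point of $\oM_T$ with irreducible domain passes through $x$, so it lifts to $F_i^\nu$. It therefore lies in the image of the space of $1$-pointed stable maps of degree two to $F_i^\nu$. This image is closed, and it misses $N$ by Lemma~\ref{lines}~(ii). The claim follows.

Let $\alpha\in H_*(N)$ be the part on $N$ of the refined intersection $T^![\oM_1(2)]^{\rm vir}$. Its complex dimension is $n-2+2\ell-k=k-1+\ell$. The set $N$ lies over the divisor of nodal curves in the stack of prestable curves. The normal bundle of that divisor is the tensor product $L$ of the two tangent lines at the node. Hence the splitting axiom for virtual classes \cite{Be} gives
\begin{equation}\label{split}
c_1(L)\cap\alpha=m_im_j\,\Delta_X^!\bigl([P]\times[U]\bigr),
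\end{equation}
where $\Delta_X$ is the diagonal of $X$.

Away from the exceptional divisor, the relative tangent bundle of $P\to\PP^{k-1}$ has class $h$, which is the pull-back of $H$. Let $\psi$ be the cotangent line class on $U$. Then $c_1(L)$ is the pull-back of $\zeta:=h-\psi\in H^2(U)$. Push \eqref{split} forward to $U$, which has dimension $2k-1$. We obtain a class $\alpha'\in H^{2r-2}(U)$ with
\[
\zeta\,\alpha'=m_im_j\,\nu_j^*[F_i]\in\QQ\,h^r .
\]

The classes $\zeta^ah^b$ with $0\le a\le k-1$ and $0\le b\le k$ form a basis of $H^*(U)$. The class $\alpha'$ is supported over $\nu_j^{-1}(F_i)\ne\PP^k$, so it restricts to zero on a general fiber of $U\to\PP^k$. Thus $\zeta^{r-1}$ does not occur in $\alpha'$. It follows that $\zeta\alpha'$ is a combination of the basis elements $\zeta^ah^{r-a}$ with $1\le a\le r-1$. Such a combination is a multiple of $h^r$ only if it is zero.
\end{proof}

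\begin{pro}\label{dich}
Either $\dim F^+<r$ or $\dim F^+\ge k$.
\end{pro}

\begin{proof}
Replace $Y$ by a small conical neighborhood of $0$, so that $H^*(X)=H^*(F)$ and $H^*(X^+)=H^*(F^+)$. We first show that $H^r$ vanishes on $X\setminus F$.

Let $\Lambda\subset H^{2r}(F)$ be spanned by $H^r$ and the classes $[F_i]$. It is the image of a sum of copies of $\QQ(-r)$ under a morphism of mixed Hodge structures. The kernel of $H^{2r}(F)\to\bigoplus_jH^{2r}(F_j^\nu)$ has weights less than $2r$ \cite[8.2.5]{De}. So $\Lambda$ injects into $\bigoplus_jH^{2r}(F_j^\nu)$. Since $2r\le n$, Proposition~\ref{dec}~(i) shows that $[F_j]\ne0$ in $\Lambda$. By Proposition~\ref{orth}, we get $\nu_j^*[F_j]=e_jh^r$ with $e_j\ne0$, and
\[
H^r=\sum_je_j^{-1}[F_j].
\]
This class vanishes on $X\setminus F$, as required.

Now assume that $\dim F^+\ge r$, and consider the relatively ample class $\eta=K_{X^+}/\ell$. It equals $-H$ on $X^+\setminus F^+=X\setminus F$. Hence $\eta^r\cdot1\in IH^{2r}(X^+)$ belongs to the space $V^{2r}$ of Proposition~\ref{dec}.

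This element is nonzero. Indeed, for a resolution $\pi:W\to X^+$, the decomposition theorem gives an $H^*(X^+)$-linear map $IH^*(X^+)\to H^*(W)$ sending $1$ to $1$. The class $\pi^*\eta^r$ is positive on any $r$-dimensional compact subvariety of $W$ which maps generically finitely into $F^+$, and such subvarieties exist.

By Proposition~\ref{dec}~(ii), $\eta^k\cdot 1=\eta^{n-2r}\eta^r\cdot1\ne0$. Thus $\eta^k\ne0$ in $H^*(F^+)$, and $\dim F^+\ge k$.
\end{proof}

Both alternatives will be analyzed with the next lemma.

\begin{lem}\label{adj}
Let $g:\Gamma\to S$ be a projective morphism from a normal variety of dimension $s\ge2$ to an affine variety. Assume that $g$ is finite over $S\setminus\{o\}$ and that $g^{-1}(o)$ is a union of prime divisors $D_\alpha$. Suppose that
\[
K_\Gamma+\sum D_\alpha\sim_\QQ-\lambda H+\sum b_\alpha D_\alpha ,
\]
where $H$ is an ample $\QQ$-Cartier divisor, $\lambda\in\QQ$, and the $b_\alpha$ are nonnegative and not all zero. Then for some $\alpha$ we have
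\[
-K_{D_\alpha^\nu}\cdot H^{s-2}>\lambda\,H^{s-1}\cdot D_\alpha .
\]
\end{lem}

\begin{proof}
Take $m$ such that $mH$ is very ample, and intersect $s-2$ general members of $|mH|$. We get a normal surface $T$ containing the curves $C_\alpha=D_\alpha\cap T$. These curves are contracted by $g$, so Mumford's intersection form is negative definite on their span. Therefore $(\sum_\beta b_\beta C_\beta)\cdot C_\alpha<0$ for some $\alpha$. Since the different is effective,
\[
\deg K_{C_\alpha^\nu}\le\Bigl(K_T+\sum_\beta C_\beta\Bigr)\cdot C_\alpha<\bigl((s-2)m-\lambda\bigr)\,H\cdot C_\alpha .
\]
On the other hand, $C_\alpha^\nu$ is a general complete intersection in $D_\alpha^\nu$ and lies in its smooth locus. So the left-hand side equals $(K_{D_\alpha^\nu}+(s-2)mH)\cdot C_\alpha^\nu$. The assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{MT}}

With the notation of the introduction, our goal is the following statement.

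\begin{them}[=Theorem~\ref{MT}]\label{MT2}
Let $f:X\to Y$ be a small contraction of a smooth variety, of maximal length along $Z$. Assume that $r\le\max\{3,\ell\}$, or that $X^+$ has only local complete intersection or quotient singularities, or that $\dim F^+<k$. Then
\[
F\cong\PP^k\quad\text{and}\quad N_{F/X}\cong\cO(-1)^{\oplus r}\oplus\cO^{\oplus\dim Z}.
\]
In particular, this holds whenever $\dim X\le7$.
\end{them}

We begin by reducing to Setting~\ref{set}. We may assume that $Y$ is affine. Let $Y'$ be the intersection of $\dim Z$ general hyperplane sections of $Y$. Shrink it around one of its points on $Z$, and put $X'=f^{-1}(Y')$. By Bertini's theorem, $X'$ is smooth and $Y'$ is normal. The normal bundle of $X'$ in $X$ is trivial, so $X'\to Y'$ is as in Setting~\ref{set}, with the same $F$, $k$, $r$ and $\ell$.

The preimage of $Y'$ in $X^+$ is normal and small over $Y'$, with relatively ample canonical divisor. It is therefore the flip of $X'\to Y'$. If $X^+$ has local complete intersection or quotient singularities, so does this general slice. Finally, if $F\cong\PP^k$ and $N_{F/X'}\cong\cO(-1)^{\oplus r}$, then the sequence
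\[
0\to N_{F/X'}\to N_{F/X}\to\cO^{\oplus\dim Z}\to0
\]
splits. From now on we work in Setting~\ref{set}.

\subsection{Case where $\dim F^+<r$}

\begin{pro}\label{small}
If $\dim F^+<r$, then $F\cong\PP^k$ and $N_{F/X}\cong\cO(-1)^{\oplus r}$.
\end{pro}

\begin{proof}
\emph{Step 1: a lower bound for the log canonical threshold.}
Choose $m$ such that $mK_{X^+}$ is very ample. After shrinking $Y$, we find $r$ sections of $mK_{X^+}$ without common zeros. Regard them as sections of $mK_X$, and let $\fb\subset\cO_X$ be the ideal they generate. They vanish on $F$ because $-K_X$ is ample there. So the zero set of $\fb$ is exactly $F$, and
\[
\sum_i\mu_i[F_i]=(mK_X)^r ,
\]
where $\mu_i$ is the Samuel multiplicity of $\fb$ at the generic point of $F_i$.

Pull this relation back by $\nu_j$. By Proposition~\ref{orth},
\[
\mu_j\,\nu_j^*[F_j]=(-m\ell)^r\,h^r .
\]
The class $\nu_j^*[F_j]$ is integral, and $h^r$ generates $H^{2r}(\PP^k,\ZZ)\cong\ZZ$ because $r\le k$. Hence $\mu_j\le(m\ell)^r$. By Theorem~\ref{dfem}, at the generic point of every $F_j$ we have
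\begin{equation}\label{lct}
\lct(\fb)\ge r\mu_j^{-1/r}\ge\gamma:=\frac r{m\ell}.
\end{equation}

\emph{Step 2: equality holds in \eqref{lct}.}
Let $p:\Gamma\to X$ be the normalized blow-up of $\fb$, and let $q:\Gamma\to\PP^{r-1}$ be the morphism given by the $r$ sections. Then $(p,q)$ is finite. Write
\[
\fb\cO_\Gamma=\cO_\Gamma(-\Phi),\qquad \Phi=\sum\phi_\alpha E_\alpha,\qquad E=\sum E_\alpha .
\]
Each $E_\alpha$ has dimension $k+r-1$, so it maps finitely onto some $F_i\times\PP^{r-1}$. By \eqref{lct}, the numbers $b_\alpha:=A_X(E_\alpha)-\gamma\phi_\alpha$ are nonnegative. We have
\[
K_\Gamma+E=p^*K_X+\gamma\Phi+\sum b_\alpha E_\alpha .
\]

On a general fiber $\Gamma_t$ of $q$ we have $\Phi\sim p^*(mK_X)=-m\ell\,p^*H$. Since $\ell+r=k+1$, it follows that
\[
K_{\Gamma_t}+E|_{\Gamma_t}\sim_\QQ-(k+1)\,p^*H+\sum b_\alpha E_\alpha|_{\Gamma_t}.
\]
Suppose that some $b_\alpha$ is positive. Apply Lemma~\ref{adj} to a connected component of $\Gamma_t$ meeting $E_\alpha$, with its map to $Y$. We find a component $D$ of $E\cap\Gamma_t$ with
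\[
-K_{D^\nu}\cdot H^{k-1}>(k+1)\,H^k\cdot D .
\]
But $D^\nu$ is a finite cover of some $F_i^\nu\cong\PP^k$, so $K_{D^\nu}+(k+1)H$ is equivalent to the ramification divisor, which is effective. This is a contradiction.

Thus all $b_\alpha$ vanish, and both inequalities in \eqref{lct} are equalities. By Theorem~\ref{dfem}, at the generic point of each $F_i$ the integral closure of $\fb$ is the $m\ell$-th power of the maximal ideal. Over that point, $p$ is the ordinary blow-up of $F_i$. So there is exactly one component $E_i$ of $E$ over each $F_i$, and
\begin{equation}\label{can}
\Phi=m\ell E,\qquad K_\Gamma+E=p^*K_X+rE .
\end{equation}
In particular, $E$ and $K_\Gamma$ are $\QQ$-Cartier, and $-E$ is $p$-ample.

\emph{Step 3: the two fibrations of $E_i^\nu$.}
Let $E_i^\nu\to Q\to\PP^{r-1}$ be the Stein factorization of $q$, and let $D$ be a general fiber of $E_i^\nu\to Q$. It is normal and finite over $F_i^\nu\cong\PP^k$. By \eqref{can},
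\[
K_D+\Diff|_D\equiv-(k+1)H .
\]
So the sum of $\Diff|_D$ and the ramification divisor of $D\to\PP^k$ is numerically trivial. Both are effective, hence both vanish. By purity of the branch locus, $D\to\PP^k$ is an isomorphism.

The finite morphism $E_i^\nu\to\PP^k\times Q$ is therefore birational, and so it is an isomorphism. Moreover, every component of $\Diff$ is the pull-back of a divisor on $Q$. Now look at the other fibration. Over a general point of $F_i$, the pair $(\Gamma,E)$ is the ordinary blow-up with its exceptional divisor. Hence $Q\cong\PP^{r-1}$ and $\Diff=0$.

By Theorem~\ref{inv}, $(\Gamma,E)$ is plt and $E$ is normal. As $E$ is the fiber of $\Gamma\to Y$ over $0$, it is connected. Thus $F$ is irreducible and $E\cong\PP^k\times\PP^{r-1}$.

\emph{Step 4: conclusion.}
The variety $\Gamma$ is klt, and $-E-K_\Gamma=-p^*K_X-rE$ is $p$-ample. The Kawamata--Viehweg vanishing theorem \cite[Theorem~1-2-5]{KMM} gives $R^1p_*\cO_\Gamma(-E)=0$. Therefore
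\[
\cO_X\to p_*\cO_E=\nu_*\cO_{\PP^k}
\]
is surjective, where $\nu:\PP^k\to X$ is the normalization map of $F$. This means that $\nu$ is a closed embedding.

The variety $\Gamma$ and the blow-up of $X$ along $F$ are isomorphic in codimension one, and $-E$ is ample over $X$ on both. Hence they coincide. So the projectivization of $N_{F/X}$ is trivial, and $N_{F/X}\cong\cO(a)^{\oplus r}$ for some $a$. Finally, $ra=\ell-(k+1)=-r$.
\end{proof}

\subsection{Case where $\dim F^+\ge r$}

The principle that discrepancies control the dimension of a flipped locus goes back to Shokurov \cite{Sh2}.

\begin{pro}\label{large}
If $\dim F^+\ge r$, then $\dim F^+\ge k$. Let $\eta$ be the generic point of a component of $F^+$ of maximal dimension, and $s$ its codimension in $X^+$. Then
\[
\ell<s\le r<\mld_\eta(X^+).
\]
\end{pro}

\begin{proof}
Proposition~\ref{dich} gives $\dim F^+\ge k$, that is, $s\le r$. We have $s\geq 2$ because $X^+\to Y$ is small.

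Let $\Gamma$ be the normalization of the graph of $X\dashrightarrow X^+$, with projections $p$ to $X$ and $q$ to $X^+$. The divisor $\Psi=p^*K_X-q^*K_{X^+}$ is exceptional, and $-\Psi$ is ample over $Y$. By the negativity lemma, $\Psi$ is effective and its support is the whole fiber of $\Gamma\to Y$ over $0$.

A divisor $v$ centered at $\eta$ has center on $X$ contained in $F$. Since $X$ is smooth and $F$ has codimension $r$,
\[
A_{X^+}(v)=A_X(v)+v(\Psi)>A_X(v)\ge r .
\]
These log discrepancies have bounded denominators, so $\mld_\eta(X^+)>r$.

It remains to prove $\ell<s$. Let $S$ be the intersection of $n-s$ general hyperplane sections of $X^+$. Shrink it to an affine neighborhood of a point $o\in S\cap\overline{\{\eta\}}$, so that $S\cap F^+=\{o\}$. Then $\Gamma_S=q^{-1}(S)$ is normal. Its fiber over $o$ is the support of $\Psi|_{\Gamma_S}$, hence a union of prime divisors $D_\alpha$. Each $D_\alpha$ maps finitely into $F$, so $p^*H$ is ample on $\Gamma_S$. After shrinking $S$ again,
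\[
K_{\Gamma_S}+\sum D_\alpha\sim_\QQ-\ell\,p^*H+\sum b_\alpha D_\alpha ,
\]
where the $b_\alpha>0$ are log discrepancies over $X$.

By Lemma~\ref{adj}, some $D_\alpha^\nu$ contains a general complete intersection curve $C$ with $-K_{D_\alpha^\nu}\cdot C>\ell\,H\cdot C$. Since $\dim D_\alpha=s-1$, Theorem~\ref{bb} yields a rational curve $R\subset D_\alpha^\nu$ with $H\cdot R<s/\ell$. The image of $R$ is a rational curve in $F$, so $H\cdot R\ge1$. Hence $\ell<s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
By Proposition~\ref{small}, it suffices to rule out the situation of Proposition~\ref{large}. That proposition directly contradicts each of the hypotheses $r\le\ell$ and $\dim F^+<k$. If $r\le3$, or if $X^+$ has local complete intersection or quotient singularities, it contradicts Proposition~\ref{known}. Finally, $\ell\ge1$ gives $2r\le k+r\le\dim X$, so $r\le3$ when $\dim X\le7$.
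\end{proof}

\section{Case where $r>\max\{3,\ell\}$}

In this range our answer to Problem~\ref{P} is conditional.

\begin{them}\label{cond}
Let $f:X\to Y$ be a small contraction of a smooth variety, of maximal length along $Z$. If \eqref{std} fails, then there is an isolated terminal singularity of dimension $s$, with $\max\{3,\ell\}<s\le r$, whose minimal log discrepancy is greater than $r$.
\end{them}

\begin{proof}
Reduce to Setting~\ref{set} as before. By Proposition~\ref{small}, we are in the situation of Proposition~\ref{large}, and $s>3$ by Proposition~\ref{known}. The variety $X^+$ is terminal, being a flip of a smooth variety, and it is smooth outside $F^+$. So the germ $(S,o)$ in the proof of Proposition~\ref{large} has the required properties.
\end{proof}

\begin{cor}
If Conjecture~\ref{Sh} holds for isolated terminal singularities of dimension at most $r$, then Problem~\ref{P} has an affirmative answer for exceptional loci of codimension $r$.
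\end{cor}

The first case not covered unconditionally is $\dim X=8$, $k=r=4$, $\ell=1$.

\begin{rem}
The conclusion about the normal bundle fails for crepant contractions, where formally $\ell=0$ and $r=k+1$. Let $\CC^*$ act on
\[
W=\{x_0y_0+\dots+x_ky_k=t^2\}
\]
with weights $1$, $-1$ and $0$ on $x$, $y$ and $t$. The quotient $X=(W\setminus\{x=0\})/\CC^*$ is smooth of dimension $2k+1$. Its affinization is crepant and contracts only $\{y=t=0\}\cong\PP^k$, whose normal bundle is $\Omega_{\PP^k}\oplus\cO$. Here $h^r=0$, so the integrality argument in Step~1 of Proposition~\ref{small} gives no bound.
\end{rem}

\end{document}
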